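\documentclass[10pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Img}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bra}[1]{\langle #1 \rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cell}{C^{\mathrm{cell}}}
\newcommand{\inj}{H^{\mathrm{inj}}}

\title[Counting vertices in discrete cubical homology]
{Counting vertices and the second discrete cubical homology of quasimonophobic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jamil and Behrens proved that the second discrete cubical homology of a $(\le 2)$-quasimonophobic graph agrees with the second homology of the CW complex obtained by filling in its cubes. We give a short, self-contained proof. Such a graph contains no triangle and no $K_{2,3}$, and this forces every nonzero cellular $2$-cycle to have at least eight vertices. The image of a noninjective singular $3$-cube has at most seven, so discarding noninjective cubes commutes with the boundary. An acyclic carrier argument shows that the resulting map is an isomorphism on $H_2$.
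\end{abstract}

\maketitle

\section{Introduction}

The discrete cubical homology $H_n(G)$ of a graph $G$, due to Barcelo, Capraro, and White \cite{BCW}, is built from all graph maps of discrete cubes into $G$. There are a great many of these maps, and computing $H_n(G)$ from the definition is expensive even for small graphs \cite{KK}. A much smaller object is the CW complex $CW^\Box(G)$, which has one $n$-cell for each subgraph of $G$ isomorphic to the $n$-cube. One would like to know when the two have the same homology.

Barcelo, Greene, Jarrah, and Welker \cite{BGJW} showed that they do if $G$ has neither triangles nor squares. To treat graphs with squares, Jamil and Behrens \cite{JB} introduced quasimonophobicity (Definition~\ref{defn:qm}), a variant of a condition of Greene and Jamil \cite{GJ}. They also defined the injective homology $\inj_n(G)$, together with an edge map and a comparison map
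\begin{equation}\label{eq:zigzag}
H_n(G) \longrightarrow \inj_n(G) \longleftarrow H_n(CW^\Box(G)).
\end{equation}
Their main result is the following.

\begin{theorem}[\cite{JB}]\label{thm:main}
If $G$ is $(\le 2)$-quasimonophobic, then both maps in \eqref{eq:zigzag} are isomorphisms for $n=2$. In particular,
$$ H_2(G) \cong H_2(CW^\Box(G)). $$
\end{theorem}

The proof in \cite{JB} uses the spectral sequence of a filtration on the singular chains. One term is shown to vanish by means of covering trees and group homology. Others are computed by constructing explicit homologies for the symmetries of a cube, classifying the noninjective cubes which have an injective face, and checking in each case that the signs cancel. Several of these steps yield information in all dimensions, which we do not reprove.

The purpose of this paper is to prove Theorem~\ref{thm:main} without any of these steps. Let $\varphi$ send an injective singular cube to the oriented cell which it parametrizes, and every other singular cube to zero. We make two observations about a $(\le 2)$-quasimonophobic graph.
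\begin{itemize}
\item A nonzero cellular $2$-cycle has at least eight vertices (Lemma~\ref{lem:count}). The boundary of a noninjective $3$-cube is too small to produce one, so $\varphi$ is a chain map through dimension $3$.
\item The image of a singular cube of dimension at most $2$ is a path or a square, and hence is acyclic (Lemma~\ref{lem:acyclic}). A homotopy inverse to $\varphi$ through dimension $2$ can therefore be built inside these images.
\end{itemize}

The map $\varphi$ is not new. Jamil, Staecker, and Ali \cite{JSA} constructed this chain map for digital images in the integer lattice, and the coefficient of a fixed cell in $\varphi$ is the invariant $\chi$ of \cite[\S 3]{GJ}. There, as in \cite{JB}, compatibility with the boundary is established by analyzing how the faces of a singular cube are related by symmetries. Our contribution is to replace this analysis by a vertex count, and to combine it with the classical method of acyclic carriers (see \cite[\S 13]{Munkres}). The count is an easy relative of the lower bounds of Blind and Blind for polytopes without triangular faces \cite{BB} and of Klee for cubical pseudomanifolds \cite{Klee}. None of these results is assumed below.

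\medskip
\textbf{Organization of the paper}

Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:count} we count vertices and deduce that $\varphi$ commutes with the boundary. In Section~\ref{sec:main} we prove Theorem~\ref{thm:main}. In Section~\ref{sec:app} we characterize the graphs to which it applies, revisit the Greene spheres, and comment on higher dimensions.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and undirected, and may be infinite. Subgraphs need not be induced. A \emph{graph map} is a map of vertex sets which takes adjacent vertices to equal or adjacent vertices. Its \emph{image} is the subgraph formed by the images of the vertices and edges. The graph $I^n$ has vertex set $\{0,1\}^n$, with an edge joining any two points that differ in a single coordinate.

A \emph{singular $n$-cube} in $G$ is a graph map $\sigma\colon I^n \to G$. Setting the $i$th coordinate equal to $0$ or $1$ gives its \emph{faces} $f_i^-\sigma$ and $f_i^+\sigma$, and $\sigma$ is \emph{degenerate} if $f_i^-\sigma = f_i^+\sigma$ for some $i$. Let $C_n(G)$ be the free abelian group on the singular $n$-cubes, modulo the degenerate ones. The groups $H_n(G)$ are the homology of $C_*(G)$ with respect to
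$$ \partial\sigma = \sum_{i=1}^n (-1)^i (f_i^-\sigma - f_i^+\sigma). $$
For a subgraph $S \subseteq G$ we regard $C_*(S)$ as a subcomplex of $C_*(G)$.

An \emph{$n$-cube} of $G$ is a subgraph isomorphic to $I^n$, and a \emph{square} is a $2$-cube. A singular cube is \emph{supported by} $Q$ if its image is $Q$.

\begin{defn}[\cite{JB}]\label{defn:qm}
A graph is \emph{$n$-quasimonophobic} if each of its $n$-cubes $Q$ is an induced subgraph, and no noninjective singular $(n+1)$-cube has exactly one of its $2n+2$ faces supported by $Q$. It is \emph{$(\le 2)$-quasimonophobic} if this holds for all $n \le 2$.
\end{defn}

The complex $CW^\Box(G)$ is formed by attaching a solid cube along the faces of each cube of $G$. We write $\cell_*$ for its cellular chain complex. An injective singular $n$-cube $\sigma$ parametrizes, and so orients, the cell corresponding to $\Img(\sigma)$. Denote this oriented cell by $\bra{\sigma} \in \cell_n$. The cellular boundary is given by the usual formula
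\begin{equation}\label{eq:cellboundary}
\partial\bra{\sigma} = \sum_{i=1}^n (-1)^i \bigl(\bra{f_i^-\sigma} - \bra{f_i^+\sigma}\bigr).
\end{equation}
Degenerate cubes are noninjective, so we may define a homomorphism
$$
\varphi\colon C_n(G) \to \cell_n, \qquad
\varphi(\sigma) =
\begin{cases}
\bra{\sigma}, & \sigma \text{ injective},\\
0, & \text{otherwise}.
\end{cases}
$$
It is surjective for every $n$, since every cell has a parametrization.

\section{Cellular cycles in a $(\le 2)$-quasimonophobic graph}\label{sec:count}

Quasimonophobicity will be used only through the following lemma. Both obstructions appear in \cite[\S 5]{JB}, where the $K_{2,3}$ example is credited to Wille.

\begin{lemma}\label{lem:forbidden}
A $(\le 2)$-quasimonophobic graph contains no triangle and no $K_{2,3}$.
\end{lemma}

\begin{proof}
Given a triangle $xyz$, define a noninjective singular $2$-cube by
$$ 00 \mapsto x, \qquad 10 \mapsto y, \qquad 01,\,11 \mapsto z. $$
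Exactly one of its faces is supported by the edge $xy$.

Given a $K_{2,3}$ with parts $\{v_1,v_2\}$ and $\{u_1,u_2,u_3\}$, define a noninjective singular $3$-cube by
$$
000,\,011,\,101 \mapsto v_1, \quad 110 \mapsto v_2, \quad
010 \mapsto u_1, \quad 100 \mapsto u_2, \quad 001,\,111 \mapsto u_3.
$$
This is a graph map, since points of even weight go to the first part and points of odd weight to the second. The face $f_3^-$ is supported by the square $v_1u_1v_2u_2$, and every other face has $u_3$ in its image.
\end{proof}

\emph{For the rest of this section and the next, $G$ is any graph containing no triangle and no $K_{2,3}$.} By the \emph{vertices} of a cellular chain we mean the vertices of the cells which occur in it with nonzero coefficient.

\begin{lemma}\label{lem:count}
For $n = 1,2$, a nonzero cycle $z \in \cell_n$ has at least $2^{n+1}$ vertices.
\end{lemma}

\begin{proof}
If $n=1$, the edges of $z$ contain a cycle of the graph $G$, and this has length at least $4$.

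Let $n=2$, and let $Q = abcd$ be a square occurring in $z$. Note that
\begin{equation}\label{eq:oneneighbor}
\text{a vertex outside $Q$ has at most one neighbor in $Q$,}
\end{equation}
because two adjacent neighbors would give a triangle, and two opposite neighbors would give a $K_{2,3}$.

Since $\partial z = 0$, the edge $ab$ lies in a second square $abxy$ of $z$. We claim that the neighbor $y$ of $a$ lies outside $Q$. Otherwise $y = d$, as there is no triangle $abc$. But then $x$ is adjacent to both $b$ and $d$, so $x = c$ by \eqref{eq:oneneighbor}, and the second square is $Q$ itself.

By symmetry, each of $a,b,c,d$ is adjacent to a vertex of $z$ outside $Q$. These four vertices are distinct by \eqref{eq:oneneighbor}, so $z$ has at least eight vertices.
\end{proof}

\begin{prop}\label{prop:chain}
We have $\varphi\partial = \partial\varphi$ on $C_n(G)$ for $n \le 3$.
\end{prop}

\begin{proof}
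On injective cubes this is \eqref{eq:cellboundary}. A noninjective $1$-cube is degenerate, which settles the case $n \le 1$. Let $\sigma$ be a noninjective $n$-cube with $n = 2$ or $3$. By induction on $n$,
$$ \partial(\varphi\partial\sigma) = \varphi\partial\partial\sigma = 0. $$
Thus $\varphi\partial\sigma$ is a cellular $(n-1)$-cycle. Its vertices lie in $\Img(\sigma)$, so there are fewer than $2^n$ of them. Lemma~\ref{lem:count} gives $\varphi\partial\sigma = 0 = \partial\varphi\sigma$.
\end{proof}

\section{$H_2$ of $(\le 2)$-quasimonophobic graphs}\label{sec:main}

In this section we invert $\varphi$ up to homotopy. The first lemma is a special case of homotopy invariance \cite{BCW}, whose standard proof we include.

\begin{lemma}\label{lem:acyclic}
If $S$ is the image of a singular cube of dimension at most $2$ in $G$, then $H_k(S) = 0$ for all $k \ge 1$.
\end{lemma}

\begin{proof}
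Call graph maps $p,q\colon S \to S$ \emph{close} if $p(v)$ and $q(v)$ are equal or adjacent for every $v$. In that case, for a singular $k$-cube $\tau$ in $S$, let $P\tau$ be the singular $(k+1)$-cube with $f_1^-P\tau = p\tau$ and $f_1^+P\tau = q\tau$. The operator $P$ preserves degeneracy and satisfies $\partial P + P\partial = q_* - p_*$, so close maps agree on homology.

Either $S$ is a square, or it is connected with at most three vertices and hence, being triangle-free, is a path with at most two edges. On such a path, the identity is close to a constant map. On $I^2$, the identity is close to $(s,t) \mapsto (s,0)$, which is close to a constant map. Constant maps induce zero on $C_k(S)$ for $k \ge 1$.
\end{proof}

\begin{lemma}\label{lem:carrier}
For $n \le 2$ there are homomorphisms
$$ \psi\colon \cell_n \to C_n(G), \qquad h\colon C_n(G) \to C_{n+1}(G) $$
such that $\partial\psi = \psi\partial$, $\varphi\psi = \id$, and
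\begin{equation}\label{eq:homotopy}
\id - \psi\varphi = \partial h + h\partial.
\end{equation}
Moreover, $\psi(Q) \in C_n(Q)$ for each oriented $n$-cell $Q$, and $h(\sigma) \in C_{n+1}(\Img(\sigma))$ for each singular $n$-cube $\sigma$.
\end{lemma}

\begin{proof}
Fix an orientation of each cell. Let $\psi$ be the identity on vertices, and let it send an edge $e$ to the singular $1$-cube $\sigma$ with $\bra{\sigma} = e$. For a square $Q$, the chain $\psi\partial Q$ is a cycle in $C_1(Q)$. By Lemma~\ref{lem:acyclic} we may choose $\psi(Q) \in C_2(Q)$ with this boundary. Then $\varphi\psi(Q)$ is a multiple of $Q$ whose boundary is $\varphi\psi\partial Q = \partial Q \ne 0$, so it equals $Q$.

Set $h = 0$ on $C_0(G)$, where \eqref{eq:homotopy} then holds. Let $n = 1$ or $2$, and suppose that $h$ has been defined in dimension $n-1$. For a nondegenerate $n$-cube $\sigma$, the chain
$$ c = \sigma - \psi\varphi\sigma - h\partial\sigma $$
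lies in $C_n(\Img(\sigma))$. By Proposition~\ref{prop:chain}, and \eqref{eq:homotopy} in dimension $n-1$,
$$ \partial c = (\id - \psi\varphi - \partial h)\partial\sigma = h\partial\partial\sigma = 0. $$
By Lemma~\ref{lem:acyclic} we may choose $h(\sigma) \in C_{n+1}(\Img(\sigma))$ with $\partial h(\sigma) = c$.
\end{proof}

\begin{theorem}\label{thm:phi}
If $G$ contains no triangle and no $K_{2,3}$, then $\varphi$ induces an isomorphism
$$ \varphi_*\colon H_2(G) \xrightarrow{\ \cong\ } H_2(CW^\Box(G)). $$
\end{theorem}

\begin{proof}
The map $\varphi_*$ is defined by Proposition~\ref{prop:chain}. It is surjective because a cellular $2$-cycle $w$ is the image of the cycle $\psi w$.

Suppose that $z \in C_2(G)$ is a cycle and $\varphi z$ is a boundary. Since $\varphi$ maps $C_3(G)$ onto $\cell_3$, we have $\varphi z = \partial\varphi c = \varphi\partial c$ for some $c \in C_3(G)$. The cycle $z' = z - \partial c$ satisfies $\varphi z' = 0$, so \eqref{eq:homotopy} gives $z' = \partial h z'$. Hence $z$ is a boundary.
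\end{proof}

Together with Lemma~\ref{lem:forbidden}, this gives the isomorphism in Theorem~\ref{thm:main}. It remains to match it with the maps \eqref{eq:zigzag}, whose definitions we now unwind.

Let $N_n \le C_n(G)$ be the span of the noninjective $n$-cubes. In \cite{JB}, $C^k_*(G)$ denotes the span of the singular cubes having no injective iterated face (the cube itself included) of dimension greater than $k$. The subcomplexes $C^n_*(G)$ and $C^{n-1}_*(G)$ agree below dimension $n$, and
$$ C^n_n(G) = C_n(G), \qquad C_n^{n-1}(G) = N_n, \qquad C^n_{n+1}(G) = N_{n+1}. $$
Therefore
$$ H^{[n]}_n(G) := H_n\bigl(C^n_*(G)/C^{n-1}_*(G)\bigr) = C_n(G)/(N_n + \partial N_{n+1}). $$
These groups form a quotient complex of $C_*(G)$, and $\inj_*(G)$ is by definition its homology. The edge map in \eqref{eq:zigzag} is induced by the quotient map, and the comparison map is induced by $\bra{\sigma} \mapsto [\sigma]$.

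\begin{proof}[\textbf{Completion of the proof of Theorem~\ref{thm:main}}]
We claim that for $n \le 2$ the kernel of $\varphi$ on $C_n(G)$ is $N_n + \partial N_{n+1}$. It contains this subgroup by Proposition~\ref{prop:chain}. Conversely, if $\varphi x = 0$, then $x = h\partial x + \partial hx$. Now $h$ maps $C_k(G)$ into $N_{k+1}$, since the image of a $k$-cube has too few vertices to contain an injective $(k+1)$-cube. This proves the claim.

Thus for $n \le 2$ the map $\varphi$ induces isomorphisms $H^{[n]}_n(G) \cong \cell_n$, which commute with $\partial$ and have inverse $\bra{\sigma} \mapsto [\sigma]$. The $2$-boundaries on the two sides correspond, because $\varphi\partial C_3(G) = \partial\cell_3$. So the comparison map is an isomorphism for $n=2$. Its inverse, composed with the edge map, is the isomorphism $\varphi_*$ of Theorem~\ref{thm:phi}. Hence the edge map is an isomorphism as well.
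\end{proof}

\section{Applications and questions}\label{sec:app}

The vertex count also gives the converse of Lemma~\ref{lem:forbidden}, so the hypothesis of Theorem~\ref{thm:main} can be checked by counting common neighbors. For the related property of monophobicity of a single square, a characterization by excluded configurations is given in \cite[\S 4]{GJ}.

\begin{corollary}\label{cor:char}
A graph is $(\le 2)$-quasimonophobic if and only if it contains no triangle and no $K_{2,3}$.
\end{corollary}

\begin{proof}
Suppose that $G$ contains neither, and let $Q$ be an $n$-cube with $n \le 2$. Then $Q$ is induced, since a chord of a square creates a triangle. If a noninjective $(n+1)$-cube $\sigma$ had exactly one face supported by $Q$, then $Q$ would have coefficient $\pm 1$ in $\varphi\partial\sigma$. But $\varphi\partial\sigma = 0$ by Proposition~\ref{prop:chain}. The other implication is Lemma~\ref{lem:forbidden}.
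\end{proof}

As an illustration we recover the computation for which Theorem~\ref{thm:main} is used in \cite{JB}. The Greene sphere $G^{\mathrm{sph}}_n$ consists of a cycle on $\ZZ/2n$, a vertex $u$ joined to its odd vertices, and a vertex $v$ joined to its even vertices.

\begin{corollary}[\cite{JB}]
For $n \ge 4$ we have $H_2(G^{\mathrm{sph}}_n) \cong \ZZ$.
\end{corollary}

\begin{proof}
The graph is bipartite and no two vertices have three common neighbors, so Theorem~\ref{thm:phi} applies. Its squares are $(u,i-1,i,i+1)$ for $i$ even and $(v,i-1,i,i+1)$ for $i$ odd. They form two discs glued along the $2n$-cycle, that is, a $2$-sphere. Every nonzero cellular $2$-cycle therefore uses all $2n > 6$ squares. So there are no $3$-cubes, and $CW^\Box(G^{\mathrm{sph}}_n)$ is this sphere.
\end{proof}

Jamil and Behrens ask whether $H_n(G) \cong H_n(CW^\Box(G))$ for every $(\le n)$-quasimonophobic graph \cite[\S 6]{JB}. We do not answer this question for $n > 2$. An extension of our argument to all dimensions would need different carriers, since Lemma~\ref{lem:acyclic} fails for large cubes: the map $t \mapsto \sum_i t_i \bmod 5$ takes $I^5$ onto the $5$-cycle, whose first homology is $\ZZ$.

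\end{document}
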